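\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\TTT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\let\del\partial
\let\div\relax
\DeclareMathOperator{\div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Conservation of temperature beyond the Onsager--Yaglom threshold for the inviscid Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the inviscid Boussinesq system on $\TTT^d$, $d\ge2$, whose velocity belongs to $L^\infty_tC^\alpha_x$. For a passive scalar, no exponent $\alpha<1$ guarantees conservation of the $L^p$-norms, and the classical criterion asks that the scalar be in $C^\beta$ with $\alpha+2\beta>1$. We show that buoyancy changes the answer. For an explicit exponent $\alpha<1$, every bounded temperature is a renormalized solution and so conserves all its $L^p$-norms. Consequently, a uniform H\"older bound on the velocity alone excludes anomalous dissipation of temperature as viscosity and diffusivity vanish. For a continuous temperature $\alpha>3/4$ is enough, and for a $C^\beta$ temperature $4\alpha+3\beta>3$ is enough. The last condition improves on the classical one exactly beyond the Bolgiano--Obukhov point $(\alpha,\beta)=(3/5,1/5)$.
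\end{abstract}

\section{Introduction}
In the atmosphere and the ocean, temperature is both carried by the flow and responsible for it. A basic issue in the theory of buoyant turbulence is how much this feedback matters at small scales \cite{LX}. The simplest model that contains it is the inviscid Boussinesq system on $\TTT^d=\R^d/\mathbb Z^d$, $d\ge2$:
\begin{equation}\label{B}\tag{B}
\left\{\begin{aligned}
&\del_tv+\div(v\otimes v)+\nabla p=\theta e_d,\\
&\del_t\theta+\div(v\theta)=0,\\
&\div v=0,
\end{aligned}\right.\qquad\text{in }\TTT^d\times(0,T).
\end{equation}
Here $v$, $p$ and $\theta$ are the velocity, pressure and temperature, and $e_d$ points upwards. A smooth flow only rearranges the temperature, so
\begin{equation}\label{Lp}
\|\theta(t)\|_{L^p(\TTT^d)}=\|\theta(0)\|_{L^p(\TTT^d)},\qquad 1\le p\le\infty,\quad 0\le t\le T.
\end{equation}
Turbulent flows are expected to violate \eqref{Lp}, and one would like to know how rough they must be to do so.

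For the kinetic energy of Euler flows, this is the subject of Onsager's conjecture \cite{On}. The critical H\"older exponent is $1/3$, by the work of Constantin, E and Titi \cite{CET} and of Isett \cite{Is}. For \eqref{B}, non-conservative H\"older solutions were first constructed by Tao and Zhang \cite{TZ}. Miao, Nie and Ye \cite{MNY} then showed for $d=3$ that $1/3$ is the threshold for \eqref{Lp} when $v$ and $\theta$ are measured with the same exponent. Koley \cite{Ko} obtained an Onsager-type theorem for $d=2$.

The physical theories use two exponents, $v\in C^\alpha$ and $\theta\in C^\beta$. A constant flux of temperature variance suggests Yaglom's relation $\alpha+2\beta=1$ \cite{Ya}. The point $(1/3,1/3)$ of this line describes a regime in which buoyancy is negligible. When buoyancy balances inertia, Bolgiano \cite{Bol} and Obukhov \cite{Ob} predicted the point $(3/5,1/5)$.

The commutator method proves conservation when $\alpha+2\beta>1$, see \cite{Ey,AW,DEIJ}. It uses only the transport equation, and for that equation the line cannot be improved. This was shown in \cite{CCS,EL} with time-integrated H\"older norms of the scalar. For $\alpha<1/3$ it was shown with uniform norms by Burczak, Sz\'ekelyhidi and Wu \cite{BSW}, following \cite{AV}. If the scalar is only bounded, the standard criteria require a full derivative of the velocity \cite{DL,Am}. Conservation can indeed fail for bounded scalars with $v\in L^\infty_tC^\alpha_x$, for every $\alpha<1$ \cite{CCS,EL}. Some random autonomous fields behave better \cite{BBDM}, for geometric reasons that do not involve a fluid equation. To our knowledge, no earlier criterion for \eqref{Lp} exploits the momentum equation. This leaves the following question.

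\vskip2mm
(Q): \emph{Does the coupling in \eqref{B} enforce \eqref{Lp} below Yaglom's line? In particular, can H\"older regularity of the velocity be sufficient by itself?}
\vskip2mm

We answer both parts affirmatively, for the following class of solutions.

\begin{defn}\label{def}
Let $0<\alpha<1$. A pair $v\in L^\infty(0,T;C^\alpha(\TTT^d))$, $\theta\in L^\infty(\TTT^d\times(0,T))$ is a \emph{weak solution} if it satisfies \eqref{B} in distributions for some $p$. We use the representatives that are weakly continuous on $[0,T]$. The temperature is \emph{renormalized} if
\begin{equation}\label{ren}
\Big[\int_{\TTT^d}\eta(\theta)\varphi\dd x\Big]_0^t=\int_0^t\!\!\int_{\TTT^d}\eta(\theta)(\del_t\varphi+v\cdot\nabla\varphi)\dd x\dd t'
\end{equation}
for all $\eta\in C^\infty(\R)$, $\varphi\in C^\infty(\TTT^d\times[0,T])$ and $t\in[0,T]$.
\end{defn}

The choice $\varphi=1$ shows that a renormalized temperature has a distribution function independent of time. In particular it satisfies \eqref{Lp}.

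\begin{thm}\label{main}
Let $(v,\theta)$ be a weak solution of \eqref{B} with $v\in L^\infty_tC^\alpha_x$. Then $\theta$ is renormalized in each of the following cases.
\begin{enumerate}
\item {\rm[Bounded temperature]} $\alpha\ge1-\frac1{100d}$.
\item {\rm[Continuous temperature]} $\alpha>\frac34$ and $\theta\in C(\TTT^d\times[0,T])$.
\item {\rm[H\"older temperature]} $\theta\in L^\infty_tC^\beta_x$ with $0<\beta<1$ and $4\alpha+3\beta>3$.
\end{enumerate}
\end{thm}

\begin{rem}
The lines $4\alpha+3\beta=3$ and $\alpha+2\beta=1$ cross at $(3/5,1/5)$. Every point of Yaglom's line with $3/5<\alpha<1$ therefore has a neighbourhood of exponents for which \eqref{Lp} holds. In this sense, no cascade with Yaglom's scaling can have a smoother velocity than the one predicted by Bolgiano and Obukhov.
\end{rem}

The bound on $\theta$ required in the first case is supplied by the maximum principle. This gives a criterion for the absence of anomalous dissipation that involves only the velocity.

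\begin{cor}\label{cor}
Let $(v^n,\theta^n)$ be smooth solutions on $[0,T]$ of \eqref{B} with the terms $\nu_n\Delta v^n$ and $\kappa_n\Delta\theta^n$ added to the right-hand sides, where $0\le\nu_n,\kappa_n\to0$. Suppose that the data $\theta^n(0)$ are bounded in $L^\infty$ and converge in $L^2$. If $v^n$ is bounded in $L^\infty_tC^\alpha_x$ with $\alpha=1-\frac1{100d}$, then
\[
\lim_{n\to\infty}\kappa_n\int_0^T\|\nabla\theta^n\|_{L^2}^2\dd t=0.
\]
\end{cor}

The corresponding statement for passive scalars is false \cite{CCS,EL}.

Write $x=(x',z)\in\TTT^{d-1}\times\TTT$ and $v=(u,w)$. Let $\nabla'$ and $\div'$ be the horizontal gradient and divergence, and put $f_h=e^{h^2\Delta/2}f$. When $\beta=0$, the symbol $C^\beta$ stands for $L^\infty$. The last two cases of Theorem \ref{main} follow from two results. The first is an anisotropic version of Yaglom's criterion.

\begin{thm}\label{kin}
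Let $0<\alpha<1$, $0\le\beta<1$ and $\gamma<1$. Let $v\in L^\infty_tC^\alpha_x$ and $\theta\in L^\infty_tC^\beta_x$ be continuous on $\TTT^d\times[0,T]$, with $\div v=0$ and $\del_t\theta+\div(v\theta)=0$. Assume that
\begin{equation}\label{hor}
\sup_t\|\nabla'\theta_h(t)\|_{L^\infty}\le Ch^{\gamma-1},\qquad0<h\le1.
\end{equation}
If $\alpha+\beta+\gamma>1$, then $\theta$ is renormalized.
\end{thm}

The second says that buoyancy provides horizontal regularity.

\begin{prop}\label{gain}
Let $(v,\theta)$ be a weak solution of \eqref{B} with $v\in L^\infty_tC^\alpha_x$ and $\theta\in L^\infty_tC^\beta_x$, $0\le\beta<1$. Then \eqref{hor} holds with
\[
\gamma=\min\Big\{\alpha-\frac{1-\beta}2,\ 2\alpha-1\Big\}.
\]
\end{prop}

\noindent\textbf{Theorem \ref{kin} and Proposition \ref{gain} imply cases 2 and 3 of Theorem \ref{main}.}
Weak continuity in time and a uniform H\"older bound give joint continuity, so $v$ and $\theta$ are continuous. In case 2, take $\beta=0$ and $\gamma=\alpha-\frac12$. In case 3 we have $\beta>1-\frac43\alpha$. If $\alpha\le\frac35$, this gives $\alpha+2\beta>1$, and we use the trivial value $\gamma=\beta$. If $\alpha>\frac35$, it gives $3\alpha+\beta>2$. This inequality and $4\alpha+3\beta>3$ together say that $\alpha+\beta+\gamma>1$ for the exponent of Proposition \ref{gain}. \qed

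\vskip2mm
\noindent\textbf{Case 1 of Theorem \ref{main} implies Corollary \ref{cor}.}
The functions $\theta^n$ are uniformly bounded, and $\del_tv^n$, $\del_t\theta^n$ are bounded in $L^\infty_tH^{-2}_x$. So every subsequence has a further subsequence along which $v^n\to v$ uniformly and $\theta^n(t)\rightharpoonup\theta(t)$ in $L^2$ for each $t$. The limit is a weakly continuous weak solution of \eqref{B}. By the energy identity, weak lower semicontinuity and \eqref{Lp},
\[
\limsup_n2\kappa_n\int_0^T\|\nabla\theta^n\|_{L^2}^2\dd t\le\|\theta(0)\|_{L^2}^2-\|\theta(T)\|_{L^2}^2=0.
\]
\qed

\vskip2mm
\noindent\textbf{Some remarks.}
\begin{enumerate}
\item We do not prove that the exponents in Theorem \ref{main} are optimal, and the one in case 1 was chosen for convenience. For $d=3$, the solutions of \cite{MNY} show that neither of the first two cases can hold with $\alpha<1/3$. The Bolgiano--Obukhov scaling suggests $3/5$ as the natural target, which we do not reach without H\"older regularity of $\theta$.
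\item In case 1, a temperature that starts with the two values $\pm1$ never takes intermediate values on a set of positive measure, however rough the interface is.
\item Theorem \ref{kin} also applies to the incompressible porous media equation. Darcy's law $v+\nabla p=\theta e_d$ gives $\nabla'\theta=\nabla'w-\del_zu$, hence $\gamma=\alpha$. Continuous solutions are thus renormalized as soon as $v\in L^\infty_tC^\alpha_x$ with $\alpha>1/2$.
\end{enumerate}

The proof rests on three observations. First, $\nabla'\theta$ is the source term of the vorticity equation. It therefore has small averages along trajectories, and a large fluctuation of $\theta$ at a small scale must consist of almost horizontal layers.

Second, all but one of the terms in the flux of $\eta(\theta)$ can be made to contain $\nabla'\theta$. The exception describes vertical compression of the layers by larger eddies, and we have no useful bound on its size. However, compression changes the thickness of a layer and not its amplitude, as in Batchelor's picture of straining \cite{Ba}. We express this as a transport equation in position and scale, and then truncate in \emph{amplitude}. The result is that an anomalous flux can only be carried by layers whose amplitude stays positive as their thickness tends to zero. A continuous function has no such layers.

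Third, a bounded temperature may have such layers, but they cannot tilt. Hence a dense stack of them is compressed at the same rate along its whole horizontal extent. Its volume is conserved and the torus has finite width, so the compression must stop. Sparse stacks carry a negligible flux.

We use the commutator estimate of \cite{CET} in a heat-kernel form; see \cite{IO} for the heat flow approach and \cite{Jo} for exact expansions with Gaussian filters. Estimates along the mollified flow are in the spirit of \cite{Is2}. Mollification at different scales in different directions is a familiar tool in renormalization theory, see \cite{Bou,Am}.

\vskip2mm
\noindent\textbf{Organization of the paper.}
Section \ref{s2} collects three elementary lemmas. In Section \ref{s3} we prove Proposition \ref{gain} and Theorem \ref{kin}. Section \ref{s4} treats bounded temperatures. There we construct the layers in Section 4.2, derive a transport equation for their density in Section 4.3, bound their compression in Section 4.4, and conclude in Section 4.5.

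\section{Preliminaries}\label{s2}
\noindent\textbf{Notation.} Periodic functions are identified with functions on $\R^d$. Implicit constants may depend on $d$, $T$, the exponents, the norms of the solution, and the functions $\eta$, $\varphi$ in \eqref{ren}. The symbol $O(\cdot)$ denotes a bound uniform in $(x,t)$. For a family of functions indexed by $h\in(0,1]$, we write
\[
f=\OO(h^a)\quad\text{if}\quad|\nabla^kf|\le C_kh^{a-k}\ \text{ for every }k\ge0.
\]
The mollification $f_h=e^{h^2\Delta/2}f$ satisfies $h\del_hf_h=h^2\Delta f_h$. If $f\in C^a$ with $0\le a<1$, then $\nabla f_h=\OO(h^{a-1})$. By the semigroup property, \eqref{hor} implies $\nabla'\theta_h=\OO(h^{\gamma-1})$.

\begin{lem}[Expansion of the commutator]\label{comm}
Suppose that $\nabla^2f_h=\OO(h^{a-2})$ and $\nabla^2g_h=\OO(h^{b-2})$ with $a+b>0$. Then
\[
\QQ_h(f,g):=2\int_0^he^{(h^2-s^2)\Delta/2}\big(\nabla^2f_s:\nabla^2g_s\big)\,s^3\dd s=\OO(h^{a+b}).
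\]
If $f\in C^a$ and $g\in C^b$ with $0<a<1$ and $0\le b<1$, then
\begin{equation}\label{exp}
(fg)_h-f_hg_h=h^2\nabla f_h\cdot\nabla g_h+\QQ_h(f,g)=\OO(h^{a+b}).
\end{equation}
\end{lem}
\begin{proof}
The integrand is $O(s^{a+b-1})$. Let further derivatives fall on the outer heat kernel when $s\le h/2$, and on $f_s$, $g_s$ when $s>h/2$. Each then costs a factor $h^{-1}$.

For \eqref{exp}, put $P_s=e^{s\Delta/2}$ and $G(s)=P_{h^2-s}(P_sf\,P_sg)$. Then
\[
G'(s)=-P_{h^2-s}(\nabla P_sf\cdot\nabla P_sg),\qquad G''(s)=P_{h^2-s}(\nabla^2P_sf:\nabla^2P_sg).
\]
The identity is Taylor's formula $G(0+)=G(h^2)-h^2G'(h^2)+\int_0^{h^2}sG''(s)\dd s$.
\end{proof}

\begin{lem}[Interpolation in time]\label{interp}
Let $g$ and $b$ be Lipschitz on an interval of length $\tau$. If $|g'|\le A_1$, $|b|\le A_2$ and $|g-b'|\le A_3$, then $|g|\le A_1\tau+2A_2/\tau+A_3$.
\end{lem}
\begin{proof}
The mean of $g$ has size at most $2A_2/\tau+A_3$, and $g$ is within $A_1\tau$ of its mean.
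\end{proof}

\begin{lem}[Young's estimate \cite{Yo}]\label{young}
Let $\frac12<\alpha<1$. If $g\in C^{1/2}(\R^n)$ is supported in a ball $B_r$, and $U$ is a $C^1$ vector field on the concentric ball $B_{2r}$, then
\[
\Big|\int g\div U\Big|\lesssim r^{n+\alpha-1/2}[g]_{C^{1/2}}[U]_{C^\alpha}.
\]
\end{lem}
\begin{proof}
By scaling, assume that $r$ and both seminorms equal $1$. For $j\ge2$, mollify $g$ and $U$ with a kernel supported in $B_{2^{-j}}$, and put $I_j=\int g^j\div U^j$. Then $|I_2|\lesssim1$, and
\[
I_{j+1}-I_j=\int(g^{j+1}-g^j)\div U^{j+1}-\int\nabla g^j\cdot(U^{j+1}-U^j)=O(2^{-j(\alpha-1/2)}).
\]
Summing over $j$ gives the claim.
\end{proof}

\section{The proofs of Proposition \ref{gain} and Theorem \ref{kin}}\label{s3}
Since $v$ is continuous and $\theta$ is weakly continuous in time, $\theta_h$ is $C^1$ in $t$ and smooth in $(x,h)$. For solutions of \eqref{B}, the same is true of $v_h$. Put $D_h=\del_t+v_h\cdot\nabla$. By Lemma \ref{comm},
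\begin{equation}\label{th}
D_h\theta_h=-\div F,\qquad F=(F',F^z):=(v\theta)_h-v_h\theta_h=\OO(h^{\alpha+\beta}).
\end{equation}

\subsection{Horizontal regularity}
\begin{proof}[Proof of Proposition \ref{gain}]
The mollified momentum equation reads
\begin{equation}\label{vh}
D_hv_h+\nabla p_h=\theta_he_d+\OO(h^{2\alpha-1}).
\end{equation}
Let $\Omega=\nabla'w-\del_zu$. Apply $\nabla'$ to the vertical component of \eqref{vh} and subtract $\del_z$ of the horizontal components. The pressure drops out, and the commutators are quadratic in $\nabla v_h$. Hence
\begin{equation}\label{vort}
\nabla'\theta_h=D_h\Omega_h+\OO(h^{2\alpha-2}),\qquad\Omega_h=\OO(h^{\alpha-1}).
\end{equation}
Differentiating \eqref{th} gives $D_h\nabla'\theta_h=O(h^{\alpha+\beta-2})$. We apply Lemma \ref{interp} along trajectories of $v_h$, on subintervals of $[0,T]$ of length $\tau=Th^{(1-\beta)/2}$. This yields
\[
|\nabla'\theta_h|\lesssim h^{\alpha+\beta-2}\tau+h^{\alpha-1}\tau^{-1}+h^{2\alpha-2}\lesssim h^{\gamma-1}.\qedhere
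\]
\end{proof}

\subsection{Transport in position and scale}
In this subsection and in Proposition \ref{limits} below, we assume the hypotheses of Theorem \ref{kin}, except that $\theta$ is only required to be weakly continuous in time. Set
\begin{gather*}
\mu=\alpha+\beta+\gamma-1>0,\qquad\xi=h\del_z\theta_h,\\
S=\del_zw_h=-\div'u_h,\qquad\DD=D_h+S\,h\del_h.
\end{gather*}
Thus $\xi=\OO(h^\beta)$ is the amplitude of the layers of thickness $h$, and $S$ is the vertical strain. We also have $\nabla'\xi=\OO(h^{\gamma-1})$ and $\alpha+\gamma>0$.

\begin{lem}\label{vflux}
The vertical flux has the form
\begin{equation}\label{Fz}
F^z=hS\xi+\OO(h^{\alpha+\gamma})+\div'\OO(h^{1+\alpha+\beta}).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{exp},
\[
F^z=hS\xi+h^2\nabla'w_h\cdot\nabla'\theta_h+\QQ_h(w,\theta),
\]
and the middle term is $\OO(h^{\alpha+\gamma})$. Let $\psi=\Delta^{-1}(\nabla'w-\del_zu)$. It belongs to $L^\infty_tC^{1+\alpha}_x$ by Schauder's estimate. Since $\div v=0$, we have $\div'\psi=w-\int w\dd x$. The Leibniz rule in the integral defining $\QQ_h$ gives
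\[
\QQ_h(w,\theta)=\div'\QQ_h(\psi,\theta)-\sum_{j<d}\QQ_h(\psi_j,\del_j\theta).
\]
Now use Lemma \ref{comm} with $(a,b)=(1+\alpha,\beta)$ and with $(a,b)=(1+\alpha,\gamma-1)$.
\end{proof}

\begin{lem}\label{transport}
Both $\DD\theta_h$ and $\DD\xi$ have the form
\begin{equation}\label{negl}
\OO(h^{\alpha+\gamma-1})+\div'\OO(h^{\alpha+\beta}).
\end{equation}
\end{lem}
\begin{proof}
Call an expression of the form \eqref{negl} \emph{negligible}. This class is stable under $h\del_z$. Suppose that $a=\OO(h^\beta)$ and $\nabla'a=\OO(h^{\gamma-1})$, as is the case for $a=\xi$ and for $a=h^2\Delta\theta_h$. Then
\begin{equation}\label{rule}
a\,h\del_zS=-\div'(a\,h\del_zu_h)+h\del_zu_h\cdot\nabla'a
\end{equation}
is negligible. By \eqref{th} and \eqref{Fz}, $D_h\theta_h$ equals
\[
-h\del_z(S\xi)=-Sh^2\del_z^2\theta_h-\xi\,h\del_zS
\]
up to negligible terms. On the other hand,
\[
S\,h\del_h\theta_h=Sh^2\Delta\theta_h=Sh^2\del_z^2\theta_h+\OO(h^{\alpha+\gamma-1}).
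\]
Adding these shows that $\DD\theta_h$ is negligible.

Next we apply $h\del_z$ to $\DD\theta_h$. We have
\[
h\del_zv_h\cdot\nabla\theta_h=S\xi+h\del_zu_h\cdot\nabla'\theta_h,\qquad h\del_z(h\del_h\theta_h)=h\del_h\xi-\xi.
\]
The two terms $S\xi$ cancel, and we obtain
\[
h\del_z(\DD\theta_h)=\DD\xi+h\del_zu_h\cdot\nabla'\theta_h+(h\del_zS)\,h^2\Delta\theta_h.
\]
The last two terms are negligible, by \eqref{hor} and \eqref{rule}.
\end{proof}

\subsection{Truncation in amplitude}
It suffices to prove \eqref{ren} for $t=T$, since the solution can be restricted to a shorter interval. Fix $\eta$ and $\varphi$, and let $\mathfrak D$ be the left side of \eqref{ren} minus the right side. Choose a smooth function $\chi$ with $\chi(s)=0$ for $|s|\le1$ and $\chi(s)=1$ for $|s|\ge2$. For $0<\lambda\le1$, define
\[
e_\lambda=\eta''(\theta_h)\,\xi^2\chi(\xi/\lambda),\qquad e_0=\eta''(\theta_h)\,\xi^2.
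\]
For $0\le\lambda\le1$, put
\[
J_\lambda(h)=\int_0^T\!\!\int_{\TTT^d}S\,e_\lambda\,\varphi\dd x\dd t.
\]
We shall also use
\[
m(h)=\|\xi(0)\|_{L^2}^2+\|\xi(T)\|_{L^2}^2+\int_0^T\|\xi(t)\|_{L^2}^2\dd t.
\]
Since $h\del_h\|\theta_h\|_{L^2}^2=-2h^2\|\nabla\theta_h\|_{L^2}^2$, we have
\begin{equation}\label{m}
\int_0^1m(h)\frac{\dd h}h<\infty.
\end{equation}

\begin{prop}\label{limits}
The limits $J_\lambda(0+)$ exist, and $\mathfrak D=\lim_{\lambda\to0}J_\lambda(0+)$. Moreover,
\begin{equation}\label{De}
\DD e_\lambda=O(h^\mu)+\div'O(h^\alpha)\quad\text{uniformly in }\lambda\in[0,1].
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1: $\mathfrak D=J_0(0+)$.} By \eqref{th},
\[
\del_t\eta(\theta_h)+\div\big(v_h\eta(\theta_h)+\eta'(\theta_h)F\big)=\eta''(\theta_h)\nabla\theta_h\cdot F.
\]
As $h\to0$, we have $\theta_h(t)\to\theta(t)$ in $L^1$ for every $t$, while $v_h\to v$ and $F\to0$ uniformly. Therefore
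\[
\mathfrak D=\lim_{h\to0}\iint\varphi\,\eta''(\theta_h)\big(\nabla'\theta_h\cdot F'+\del_z\theta_h\,F^z\big)\dd x\dd t.
\]
The term with $F'$ is $O(h^\mu)$. In the other term we insert \eqref{Fz}. Its first part gives $J_0(h)$, and its second part gives $O(h^\mu)$. Its third part also gives $O(h^\mu)$ after an integration by parts, because $\nabla'(\varphi\,\eta''(\theta_h)\del_z\theta_h)=O(h^{\gamma-2})$.

\textbf{Step 2: a balance law.} Write $e_\lambda=L(\theta_h,\xi)$. On the bounded range of $(\theta_h,\xi)$, and uniformly in $\lambda$,
\[
|L|\lesssim\xi^2,\qquad|\nabla L|\lesssim|\xi|,\qquad|\nabla^2L|\lesssim1.
\]
So if $a$ is either component of $(\nabla L)(\theta_h,\xi)$, then $a=O(h^\beta)$ and $\nabla'a=O(h^{\gamma-1})$. The product of $a$ with an expression \eqref{negl} is thus $O(h^\mu)+\div'O(h^\alpha)$. The chain rule and Lemma \ref{transport} now give \eqref{De}.

Furthermore, $h\del_hS=-\div'(h^2\Delta u_h)=\div'\OO(h^\alpha)$ and $\nabla'e_\lambda=O(h^{\beta+\gamma-1})$. Hence $e_\lambda\,h\del_hS$ has the same form as the right side of \eqref{De}. Adding it to \eqref{De}, we find
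\begin{equation}\label{balance}
\del_te_\lambda+\div(v_he_\lambda)+h\del_h(Se_\lambda)=O(h^\mu)+\div'O(h^\alpha).
\end{equation}

\textbf{Step 3: exchange of limits.} Testing \eqref{balance} with $\varphi$ yields
\[
|hJ_\lambda'(h)|\lesssim m(h)+h^\mu+h^\alpha
\]
with a constant independent of $\lambda$. By \eqref{m}, $J_\lambda(h)$ converges as $h\to0$, uniformly in $\lambda\in[0,1]$. For fixed $h$, clearly $J_\lambda(h)\to J_0(h)$ as $\lambda\to0$. Hence $J_\lambda(0+)\to J_0(0+)=\mathfrak D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kin}]
Since $\theta$ is uniformly continuous, $\xi\to0$ uniformly as $h\to0$. For each $\lambda>0$ we therefore have $e_\lambda\equiv0$ when $h$ is small. Thus $J_\lambda(0+)=0$, and Proposition \ref{limits} gives $\mathfrak D=0$.
\end{proof}

\section{Proof of Theorem \ref{main} for bounded temperature}\label{s4}
\subsection{Reduction and choice of parameters}
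We may assume that
\[
\alpha=1-\delta,\qquad\delta=\frac1{100d}\le0.005.
\]
By Proposition \ref{gain}, Proposition \ref{limits} applies with $\beta=0$, $\gamma=\frac12-\delta$ and $\mu=\frac12-2\delta$. It remains to prove the following statement.

\begin{prop}\label{zero}
For every $\lambda\in(0,1]$ we have $J_\lambda(0+)=0$.
\end{prop}

Fix $\lambda$ and write $e=e_\lambda$. From now on, constants may depend on $\lambda$. Let $\varepsilon>0$ be sufficiently small, and put
\[
Y=0.05\log(1/\varepsilon),\qquad r=\varepsilon^{0.04},\qquad R=\varepsilon^{3\delta},\qquad\sigma=\varepsilon^\delta.
\]
We consider only the scales
\[
h=\varepsilon\exp y,\qquad H=\varepsilon^{0.13}\exp y,\qquad|y|\le Y.
\]
Layers of thickness $h$ will be shown to extend over a horizontal distance $R$. We count them in boxes of width $r$ and height $H$, and call them dense when their density exceeds $\sigma$. Note that $\del_y=h\del_h$. Since $\varepsilon^{1.05}\le h\le\varepsilon^{0.95}$ and $\varepsilon^{0.18}\le H\le\varepsilon^{0.08}$, we have
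\begin{equation}\label{order}
h^{1/2}\ll H\ll r\ll R\ll h^{2\delta},
\end{equation}
where $\ll$ means that the ratio tends to zero with $\varepsilon$, uniformly in $y$. Also
\begin{equation}\label{par}
\frac{h^{1/4}}H+\frac{H^\alpha}r\lesssim\varepsilon^{0.03},\qquad h^{-\delta}r^{1/2-\delta}\le\varepsilon^{0.01}\le\sigma^2.
\end{equation}

Let $\Theta=(h^k\nabla^k\theta_h)_{0\le k\le3}$ and $B=(h^k\nabla^k\Omega_h)_{0\le k\le3}$. Differentiating \eqref{th} and \eqref{vort}, and using $\nabla v_h=\OO(h^{-\delta})$, we get
\begin{equation}\label{jet}
\begin{gathered}
\Theta=\OO(1),\qquad B=\OO(h^{-\delta}),\\
D_h\Theta=\OO(h^{-\delta}),\qquad\nabla'\Theta=D_hB+\OO(h^{-2\delta}).
\end{gathered}
\end{equation}
The pressure satisfies $-\Delta p=\div\div(v\otimes v)-\del_z\theta$. Normalized to have zero mean, it belongs to $L^\infty_tC^\alpha_x$ by elliptic regularity. So \eqref{vh} gives
\begin{equation}\label{acc}
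D_hv_h=O(h^{-\delta}).
\end{equation}

\subsection{Construction of the layers}
\begin{lem}\label{sheet}
Suppose that $|\xi(x_0,t_0)|\ge\lambda/2$, where $x_0=(x_0',z_0)$. There is a smooth function $\zeta$ on the ball $|x'-x_0'|\le R$, with $\zeta(x_0')=z_0$, on whose graph $\theta_h(\cdot,t_0)$ is constant and $|\xi(\cdot,t_0)|\ge\lambda/4$. For $x',\tilde x'$ in this ball we have, at time $t_0$,
\begin{gather}
|\nabla'\zeta|\lesssim h^{1/2-\delta},\qquad|\zeta-z_0|\le h^{1/2},\label{flat}\\
\big|\Theta(x',\zeta(x'))-\Theta(\tilde x',\zeta(\tilde x'))\big|\lesssim h^{-\delta}|x'-\tilde x'|^{1/2},\label{holder}\\
|w(x',z_0)-w(x_0)|\lesssim h^{1/4}.\label{tilt}
\end{gather}
\end{lem}
\begin{proof}
\textbf{Step 1: moving a level curve.} On the set $\{|\xi|\ge\lambda/8\}$, define
\[
V=v_h-\frac{hD_h\theta_h}{\xi}\,e_d,\qquad D_V=\del_t+V\cdot\nabla.
\]
On this set $D_V\theta_h=0$, $V-v_h=\OO(h^{1-\delta})$ and $\nabla V=O(h^{-\delta})$. Hence \eqref{jet} and \eqref{acc} remain true there with $D_V$ in place of $D_h$.

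Call a curve $\Gamma:[0,l]\to\R^d$ with $0<l\le2R$ \emph{admissible} if its horizontal projection is a segment traversed at unit speed and if, at time $t_0$, the function $\theta_h$ is constant and $|\xi|\ge\lambda/4$ along it. Let $\Gamma(s,t)$ be its image under the flow of $V$. Since $D_V\xi=O(h^{-\delta})$, there is $c>0$ such that the curve stays in $\{|\xi|\ge\lambda/8\}$ for all $t\in[0,T]$ with $|t-t_0|\le ch^\delta$.

The curve also stays in a level set of $\theta_h$. So its tangent $\mathbf t=(\mathbf t',\mathbf t^z)=\del_s\Gamma$ satisfies
\begin{equation}\label{tz}
\mathbf t^z=-\frac h\xi\,\mathbf t'\cdot\nabla'\theta_h=O(h^{1/2-\delta})\,|\mathbf t'|.
\end{equation}
From $\del_t\mathbf t=\mathbf t\cdot\nabla V$ and Gr\"onwall's inequality, $\mathbf t=O(1)$ and $\del_t\mathbf t=O(h^{-\delta})$ for these times.

\textbf{Step 2: two estimates along the curve.} By \eqref{tz},
\[
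\del_s\big[\Theta(\Gamma,t)\big]=\mathbf t'\cdot\nabla'\Theta-\frac{h\del_z\Theta}{\xi}\,\mathbf t'\cdot\nabla'\theta_h.
\]
This is a linear combination of the components of $\nabla'\Theta$. Its coefficients are $O(1)$, and their time derivatives along the flow are $O(h^{-\delta})$. The last relation in \eqref{jet} therefore gives
\[
\del_s\big[\Theta(\Gamma,t)\big]=\del_tO(h^{-\delta})+O(h^{-2\delta}).
\]
Integrate in $s$. The difference $g(t)=\Theta(\Gamma(l,t),t)-\Theta(\Gamma(0,t),t)$ then satisfies the hypotheses of Lemma \ref{interp} with
\[
A_1\lesssim h^{-\delta},\qquad A_2\lesssim lh^{-\delta},\qquad A_3\lesssim lh^{-2\delta}.
\]
Taking $\tau=l^{1/2}\ll h^\delta$, we obtain
\begin{equation}\label{curve}
|g(t_0)|\lesssim h^{-\delta}l^{1/2}\ll1.
\end{equation}

Next let $q(t)$ be the difference of the heights of the two endpoints, and let $W(t)$ be the difference of the values of $w_h$ there. By \eqref{tz}, the definition of $V$, and \eqref{acc},
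\[
q=O(h^{1/2-\delta}R),\qquad W=q'+O(h^{1-\delta}),\qquad W'=O(h^{-\delta}).
\]
Since $R\le h^{2\delta}$, Lemma \ref{interp} with $\tau=h^{1/4+\delta}$ gives
\begin{equation}\label{W}
|W(t_0)|\lesssim h^{1/4}.
\end{equation}

\textbf{Step 3: the graph.} At time $t_0$, lift each horizontal ray from $x_0'$ to the level set through $x_0$, by solving the differential equation \eqref{tz}. The lift is admissible as long as $|\xi|\ge\lambda/4$. On that portion, \eqref{curve} improves the bound to $|\xi|\ge\lambda/3$. Hence the lift extends to distance $R$.

This defines $\zeta$, which is smooth by smooth dependence of solutions on parameters. Implicit differentiation gives \eqref{flat}. The part of the graph above any segment in the ball is admissible, so \eqref{curve} gives \eqref{holder}. Finally, \eqref{W}, \eqref{flat} and $v\in L^\infty_tC^\alpha_x$ give \eqref{tilt}, because $h^{\alpha/2}\le h^{1/4}$.
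\end{proof}

\subsection{The density of layers}
Let $k$ and $\rho$ be smooth probability densities supported in the unit balls of $\R^{d-1}$ and $\R$, and let $k_r$, $\rho_H$ be their rescalings. Define
\[
\overline f(x)=\int f(\tilde x)\,k_r(x'-\tilde x')\rho_H(z-\tilde z)\dd\tilde x,\qquad E(x,y,t)=\overline e.
\]
We shall show that $E$ is almost transported by the field
\[
\widetilde v(x)=\int v_\varepsilon(\tilde x',z)\,k_r(x'-\tilde x')\dd\tilde x',\qquad\widetilde S=\del_z\widetilde w=-\div'\widetilde u,
\]
where $v_\varepsilon=e^{\varepsilon^2\Delta/2}v$. This field is bounded, divergence-free, smooth in $x$, continuous in $t$ and independent of $y$. Letting $\div'$ fall on $k_r$, we find
\begin{equation}\label{St}
|\widetilde S|\lesssim r^{-\delta},\qquad|\widetilde S(x',z)-\widetilde S(x',\tilde z)|\lesssim|z-\tilde z|^\alpha/r.
\end{equation}

\begin{lem}\label{avg}
Let $a=e$ or $a=\del_ye$, and put $a^H(x)=\int a(x',s)\rho_H(z-s)\dd s$. Then
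\begin{gather}
|a^H(\tilde x',z)-a^H(x',z)|\lesssim h^{-\delta}|\tilde x'-x'|^{1/2}+h^{1/2}/H\quad\text{if }|\tilde x'-x'|\le R,\label{coh}\\
\overline{Sa}=\widetilde S\,\overline a+O(\sigma^2).\label{Sa}
\end{gather}
\end{lem}
\begin{proof}
In both cases $a$ is a smooth function of $\Theta$ that vanishes for $|\xi|\le\lambda$. Fix $x'$ and $t$, and let $\mathcal Z=\{s\in\R:|\xi(x',s)|>\lambda/2\}$. For $s\in\mathcal Z$, let $\zeta_s$ be the graph through $(x',s)$ given by Lemma \ref{sheet}.

For fixed $\tilde x'$, the map $s\mapsto\zeta_s(\tilde x')$ is injective, by uniqueness for \eqref{tz}. Its image contains every $\tilde z$ with $|\xi(\tilde x',\tilde z)|\ge\lambda$. To see this, lift the segment backwards from $(\tilde x',\tilde z)$ and use \eqref{curve}. Differentiating $\theta_h(\tilde x',\zeta_s(\tilde x'))=\theta_h(x',s)$ shows that the derivative of the map is $\xi(x',s)/\xi(\tilde x',\zeta_s(\tilde x'))>0$. Thus, for $g\in C_c(\R)$,
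\begin{equation}\label{change}
\int a(\tilde x',\tilde z)g(\tilde z)\dd\tilde z=\int_{\mathcal Z}b_s(\tilde x')\,g(\zeta_s(\tilde x'))\dd s,\qquad b_s(\tilde x')=\xi(x',s)\,\frac a\xi(\tilde x',\zeta_s(\tilde x')).
\end{equation}
Here $b_s=O(1)$ and $b_s(x')=a(x',s)$, and $[b_s]_{C^{1/2}}\lesssim h^{-\delta}$ by \eqref{holder}. Taking $g=\rho_H(z-\cdot)$ and using $|\zeta_s-s|\le h^{1/2}$ proves \eqref{coh}. In particular, by \eqref{par},
\begin{equation}\label{coh2}
a^H(\tilde x',z)=\overline a(x)+O(r^\delta\sigma^2)\quad\text{for }|\tilde x'-x'|\le r.
\end{equation}

Now take $g=S(\tilde x',\cdot)\rho_H(z-\cdot)$ in \eqref{change}. This gives
\[
\overline{Sa}(x)=\int_{\mathcal Z}\rho_H(z-s)I_s\dd s+O\big(h^{1/2-\delta}/H\big),
\]
where
\[
I_s=\int k_r(x'-\tilde x')\,b_s(\tilde x')\,S(\tilde x',\zeta_s(\tilde x'))\dd\tilde x'.
\]
Let $U_s(\tilde x')=u_h(\tilde x',\zeta_s(\tilde x'))$. By \eqref{flat}, $[U_s]_{C^\alpha}\lesssim1$ and
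\[
S(\tilde x',\zeta_s(\tilde x'))=-\div'U_s+O(h^{1/2-2\delta}).
\]
Apply Lemma \ref{young} to $U_s$ and the function $k_r(x'-\cdot)(b_s-b_s(x'))$. It follows that
\[
I_s=-a(x',s)\int U_s(\tilde x')\cdot(\nabla k_r)(x'-\tilde x')\dd\tilde x'+O\big(h^{-\delta}r^{1/2-\delta}+h^{1/2-2\delta}\big).
\]
For $|s-z|\le H$ we have $U_s(\tilde x')=u_\varepsilon(\tilde x',z)+O(H^\alpha)$. So the last integral equals $-\widetilde S(x)+O(H^\alpha/r)$. By \eqref{par}, $\overline{Sa}=\widetilde Sa^H+O(\sigma^2)$. Together with \eqref{St} and \eqref{coh2}, this proves \eqref{Sa}.
\end{proof}

\begin{prop}[Transport of the density]\label{Etrans}
For $|y|\le Y$,
\[
(\del_t+\widetilde v\cdot\nabla+\widetilde S\del_y)E=O(\sigma^2).
\]
\end{prop}
\begin{proof}
Averaging \eqref{De} and using \eqref{Sa}, we get
\begin{equation}\label{E1}
\del_tE+\div'\overline{u_he}+\del_z\overline{w_he}+\widetilde S\,\overline{\del_ye}=O(\sigma^2).
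\end{equation}
In the horizontal term we replace $u_h(\tilde x)$ by $u_\varepsilon(\tilde x',z)$, at a cost $O(H^\alpha/r)$. This leaves
\[
\widetilde u\cdot\nabla'E+\int e^H(\tilde x',z)\big(u_\varepsilon(\tilde x',z)-\widetilde u(x)\big)\cdot(\nabla k_r)(x'-\tilde x')\dd\tilde x'.
\]
The difference of velocities is $O(r^\alpha)$. By \eqref{coh2} we may replace $e^H(\tilde x',z)$ by $E(x)$, so that
\begin{equation}\label{E2}
\div'\overline{u_he}=\widetilde u\cdot\nabla'E-\widetilde SE+O(\sigma^2).
\end{equation}

For the vertical term, let $\tilde x$ be a point of the averaging box with $e(\tilde x)\ne0$. Apply \eqref{tilt} at $\tilde x$, and then \eqref{St}:
\[
w_h(\tilde x)=\widetilde w(x',\tilde z)+O(h^{1/4})=\widetilde w(x)-(z-\tilde z)\widetilde S(x)+O\big(h^{1/4}+H^{1+\alpha}/r\big).
\]
By \eqref{par}, it follows that
\begin{equation}\label{E3}
\del_z\overline{w_he}=\widetilde w\,\del_zE-\widetilde SM+O(\sigma^2),
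\end{equation}
where $M=\int e(\tilde x)k_r(x'-\tilde x')(z-\tilde z)\rho_H'(z-\tilde z)\dd\tilde x$. Finally, $\del_yH=H$ implies $\del_yE=\overline{\del_ye}-E-M$. Inserting \eqref{E2} and \eqref{E3} into \eqref{E1} completes the proof.
\end{proof}

\subsection{Dense stacks cannot be compressed indefinitely}
We first show that the strain is horizontally uniform wherever the layers are dense.

\begin{lem}\label{uniform}
Suppose that $|E(x,y,t)|\ge\sigma/8$. If $|\hat x'-x'|\le R/2$ and $|s-z|\le3H$, then
\[
H^{-1}|\widetilde w(\hat x',s)-\widetilde w(x',s)|+|\widetilde S(\hat x',s)-\widetilde S(x',s)|\lesssim\varepsilon^{0.03}/\sigma.
\]
\end{lem}
\begin{proof}
Put $f(s)=\widetilde w(\hat x',s)-\widetilde w(x',s)$, so that $f'(s)=\widetilde S(\hat x',s)-\widetilde S(x',s)$. Since $e$ is bounded, the averaging box around $x$ contains two points with $e\ne0$ whose heights satisfy $|s_1-s_2|\gtrsim\sigma H$. We have $R/2+2r\le R$, so \eqref{tilt} at these two points gives $f(s_i)=O(h^{1/4})$.

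By the mean value theorem, $|f'|\lesssim h^{1/4}/(\sigma H)$ somewhere between $s_1$ and $s_2$. By \eqref{St}, the oscillation of $f'$ on $[z-3H,z+3H]$ is $O(H^\alpha/r)$. The bound on $f'$ follows from \eqref{par}. Integrating it from $s_1$ gives the bound on $f$.
\end{proof}

A \emph{characteristic} is a solution $(X(t),y(t))\in\TTT^d\times\R$ of
\[
\dot X=\widetilde v(X,t),\qquad\dot y=\widetilde S(X,t).
\]
This flow preserves $\dd x\dd y$. By Proposition \ref{Etrans}, $E$ changes by $O(\sigma^2)$ along any part of a characteristic on which $|y|\le Y$.

\begin{prop}\label{nocomp}
Let $t_1,t_2\in[0,T]$, in either order. Suppose that a characteristic $(X_0,y_0)$ has $|y_0|\le Y-1$ between these times, and that $|E|\ge\sigma/2$ on it at time $t_1$. Then
\[
y_0(t_2)\ge y_0(t_1)-Y+3.
\]
\end{prop}
\begin{proof}
\textbf{Step 1: a material box.} Write $X=(X',Z)$, with $Z$ lifted to $\R$, and let $H_0(t)$ be the value of $H$ at $y_0(t)$. Let $\mathcal B$ be the closed cylinder centred at $X_0(t_1)$ with horizontal radius $\varepsilon^{5\delta}$ and height $c\sigma H_0(t_1)$.

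By \eqref{coh}, $E(\cdot,y_0(t_1),t_1)$ varies horizontally in $\mathcal B$ by $O(\varepsilon^{1.45\delta})\ll\sigma$. Also $|\del_zE|\lesssim1/H$. So $|E|\ge\sigma/4$ on $\mathcal B$ if $c$ is small. Consider all characteristics $(X,y)$ issuing from $\mathcal B\times\{y_0(t_1)\}$ at time $t_1$. We claim that between $t_1$ and $t_2$ they satisfy
\begin{equation}\label{boot}
|Z-Z_0|\le H_0,\qquad|y-y_0|\le1.
\end{equation}

\textbf{Step 2: the box stays flat.} Suppose that \eqref{boot} holds for all of them from $t_1$ to $t$. Then they have $|y|\le Y$, and hence $|E|\ge\sigma/8$. Moreover $H_0/3\le H\le3H_0$. So Lemma \ref{uniform} applies at each of them, with $s=Z_0(t)$.

The horizontal positions $X'(t)$ form a connected subset of $\TTT^{d-1}$. Any two of its points can be joined, within the set, by a chain with steps of length at most $R/2$. In a chain with the fewest steps, points that are not consecutive are more than $R/2$ apart. The number of steps is thus $O(R^{1-d})=O(\varepsilon^{3\delta-0.03})$. Summing the estimate of Lemma \ref{uniform} along the chain gives
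\[
H_0^{-1}|\widetilde w(X',Z_0)-\widetilde w(X_0)|+|\widetilde S(X',Z_0)-\widetilde S(X_0)|\lesssim\varepsilon^{2\delta}.
\]
We pass from the height $Z_0$ to the height $Z$ with \eqref{St} and \eqref{par}, and obtain
\[
\dot Z-\dot Z_0=\widetilde S(X_0)(Z-Z_0)+O(\varepsilon^{2\delta}H_0),\qquad\dot y-\dot y_0=O(\varepsilon^{2\delta}).
\]
Since $\dot H_0=\widetilde S(X_0)H_0$, both $(Z-Z_0)/H_0$ and $y-y_0$ have derivative $O(\varepsilon^{2\delta})$. They therefore remain $o(1)$, and \eqref{boot} follows by continuity.

\textbf{Step 3: conservation of volume.} By \eqref{boot}, the image of $\mathcal B$ at time $t_2$ lies in a horizontal slab of $\TTT^d$ of volume $2H_0(t_2)$. The flow of $\widetilde v$ preserves volume, so
\[
H_0(t_2)\gtrsim\varepsilon^{5\delta(d-1)}\sigma H_0(t_1)=\varepsilon^{-4\delta}\exp(-Y)H_0(t_1).
\]
Taking logarithms gives the result for small $\varepsilon$.
\end{proof}

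\subsection{Proof of Proposition \ref{zero}}
Let $\Lambda$ be a smooth nondecreasing function with $\Lambda(y)=0$ for $y\le-1$ and $\Lambda(y)=1$ for $y\ge1$. Replacing $Se$ by $\overline{Se}$ changes $J_\lambda(h)$ by $O(h^{-\delta}r)=o(1)$. Since $J_\lambda(0+)$ exists, \eqref{Sa} gives
\begin{equation}\label{final}
J_\lambda(0+)=\int_0^T\!\!\int_\R\int_{\TTT^d}\Lambda'(y)\,\widetilde S\,E\,\varphi\dd x\dd y\dd t+o(1)\qquad(\varepsilon\to0).
\end{equation}
Call a characteristic \emph{dense} if at some time it has both $|y|\le1$ and $|E|\ge\sigma$. We split the integral \eqref{final} according to whether the characteristic through $(x,y,t)$ is dense.

On the characteristics that are not dense, $|E|<\sigma$ wherever $\Lambda'(y)\ne0$. By \eqref{St}, their contribution is $O(\sigma r^{-\delta})=O(\varepsilon^{0.96\delta})$.

A dense characteristic satisfies $|y|<Y-1$ on all of $[0,T]$. Otherwise, follow it forwards or backwards from a time with $|y|\le1$ and $|E|\ge\sigma$ until it first reaches $|y|=Y-1$. On this interval $|E|\ge\sigma/2$, and the values of $y$ at the two ends differ by at least $Y-2$. This contradicts Proposition \ref{nocomp}, applied with $t_1$ the end where $y$ is larger.

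Proposition \ref{Etrans} therefore holds along the whole of a dense characteristic. There $\Lambda'(y)\widetilde S=\frac{\dd}{\dd t}\Lambda(y)$, and an integration by parts in time gives
\[
\Big|\int_0^T\Lambda'(y)\widetilde SE\varphi\dd t\Big|\lesssim|E|\big|_{t=0}+|E|\big|_{t=T}+\int_0^T|E|\dd t+\sigma^2.
\]
We integrate this over all dense characteristics. They stay in $\{|y|\le Y\}$, the flow preserves $\dd x\dd y$, and $\|E\|_{L^1_x}\le\|e\|_{L^1_x}\lesssim\|\xi\|_{L^2_x}^2$. Their contribution to \eqref{final} is thus at most a constant times
\[
\int_0^{\varepsilon^{0.95}}m(h)\frac{\dd h}h+Y\sigma^2.
\]
By \eqref{m}, this tends to zero with $\varepsilon$. Hence $J_\lambda(0+)=0$, which proves Proposition \ref{zero}. Proposition \ref{limits} now gives $\mathfrak D=0$, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
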